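\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{problem*}{Problem}

\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\osc}{\mathsf{osc}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\PFA}{\mathsf{PFA}(\omega_1)}

\title{Hedetniemi's conjecture on the first uncountable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajnal constructed two uncountably chromatic graphs of size continuum whose product is countably chromatic. L.~Soukup showed that, consistently, this can happen for a graph on $\omega_1$ and its own complement, and he asked whether ZFC proves the existence of such a graph.

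We answer his question in the negative. The forcing axiom for proper posets of size $\aleph_1$ rules out such graphs, and their existence is independent of ZFC. In the other direction, we construct in ZFC uncountably many pairwise edge-disjoint graphs on $\omega_1$, none of which has an uncountable independent set, such that the product of any two of them is countably chromatic. In particular, Hedetniemi's conjecture fails for graphs of size and chromatic number $\aleph_1$ in every model of set theory.
\end{abstract}
\maketitle

\section{Introduction}
A basic question about any graph operation is how it affects the chromatic number. The \emph{product} $G\times H$ of two graphs has vertex set $V(G)\times V(H)$, and $(u,v)$ is adjacent to $(u',v')$ if $uu'\in E(G)$ and $vv'\in E(H)$. A proper colouring of either factor induces one of the product, so $\chi(G\times H)\leq \min\{\chi(G),\chi(H)\}$. Hedetniemi \cite{hedetniemi} conjectured in 1966 that equality holds for finite graphs. This was refuted by Shitov \cite{shitov} more than fifty years later.

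For infinite graphs, a counterexample was found much earlier. Hajnal \cite{hajnal} constructed two $\aleph_1$-chromatic graphs whose product is countably chromatic. His graphs have $2^{\aleph_0}$ vertices, so they have the least possible size if the Continuum Hypothesis holds. L.~Soukup \cite{soukup1988} proved that, consistently, even the product of two $\aleph_2$-chromatic graphs can be countably chromatic. Rinot \cite{rinot} showed that in the constructible universe there are, for every infinite cardinal $\kappa$, graphs of size and chromatic number $\kappa^+$ with a countably chromatic product.

Recently Soukup \cite{soukup2026} investigated the case in which the factors are a graph $G$ and its complement $\overline G$, that is, graphs satisfying
\begin{equation}\label{eq: star}
\chi(G)>\aleph_0,\qquad \chi(\overline G)>\aleph_0,\qquad \chi(G\times \overline G)\leq\aleph_0. \tag{$*$}
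\end{equation}
He proved that such a graph must have exactly $\aleph_1$ vertices, and he obtained examples both from $\diamondsuit$ and by c.c.c.\ forcing \cite[Theorems 1.2 and 1.3]{soukup2026}. He left open whether any extra assumption is needed:

\begin{problem*}[{Soukup; \cite[Problem 1.4]{soukup2026}}]
Is the existence of a graph on $\omega_1$ with property \eqref{eq: star} provable in ZFC?
\end{problem*}

We show that it is not. Let $\PFA$ denote the restriction of the Proper Forcing Axiom to posets of size at most $\aleph_1$.

\begin{restatable*}{theorem}{complementary}\label{thm: complementary}
If $\PFA$ holds, then no graph satisfies \eqref{eq: star}. Moreover, if ZFC is consistent, then so is ZFC together with the statement that no graph satisfies \eqref{eq: star}.
\end{restatable*}

Combined with Soukup's examples, this shows that the existence of such a graph is independent of ZFC. The main step is to add, by proper forcing, an uncountable clique or independent set to any graph $G$ on $\omega_1$ for which $G\times\overline G$ is countably chromatic. A precursor of this step is the theorem that under the Proper Forcing Axiom any two Countryman lines have uncountable suborders that are isomorphic or reverse isomorphic (see \cite{abrahamshelah, walks}). It corresponds to the case where $G$ consists of the pairs on which two Countryman orders of $\omega_1$ agree. In our setting no linear order or Aronszajn tree is given, and we work instead with a countable monoid of partial maps on $\omega_1$.

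Theorem \ref{thm: complementary} might suggest that forcing axioms eliminate all counterexamples of size and chromatic number $\aleph_1$. Our second result shows that they do not, even if we only relax ``complementary'' to ``edge-disjoint'':

\begin{restatable*}{theorem}{zfc}\label{thm: zfc}
There are pairwise edge-disjoint graphs $G_\nu$ $(\nu<\omega_1)$ on the vertex set $\omega_1$ such that
\begin{enumerate}[label=(\roman*)]
\item no $G_\nu$ has an uncountable independent set, and hence $\chi(G_\nu)=\aleph_1$;
\item $G_\mu\times G_\nu$ is countably chromatic whenever $\mu\neq\nu$.
\end{enumerate}
\end{restatable*}

This is a theorem of ZFC. To the best of our knowledge, all earlier counterexamples of size and chromatic number $\aleph_1$ require an additional hypothesis or a forcing extension. The proof relies on Moore's oscillation theorem \cite{moore}.

Section \ref{sec: prelim} collects the set-theoretic tools. We solve Soukup's problem in Section \ref{sec: complementary} and give the ZFC construction in Section \ref{sec: zfc}; these two sections are independent of each other. Section \ref{sec: open} contains two open questions.

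\section{Notation and preliminaries}\label{sec: prelim}
\subsection{Graphs}
Graphs are simple, and we abbreviate $\{u,v\}$ as $uv$. A graph is \emph{countably chromatic} if it has a proper colouring with colours from $\omega$. A set of vertices is \emph{homogeneous} if it is a clique or an independent set. The following is well known.

\begin{observation}\label{obs: clique}
If $G$ has an uncountable clique and $G\times H$ is countably chromatic, then $H$ is countably chromatic.
\end{observation}
\begin{proof}
Let $K$ be the clique and let $k$ be a proper colouring of $G\times H$ with colours from $\omega$. For $v\in V(H)$, pick $n(v)<\omega$ such that $k(u,v)=n(v)$ for at least two vertices $u\in K$. If $vv'\in E(H)$, then we can choose distinct $u,u'\in K$ with $k(u,v)=n(v)$ and $k(u',v')=n(v')$. Hence $n(v)\neq n(v')$.
\end{proof}

\subsection{Set theory}
An ordinal is the set of the smaller ordinals. Thus, for a set $X$ of ordinals, $X\setminus\varepsilon=\{\beta\in X:\ \beta\geq\varepsilon\}$. We write $X<Y$ if every element of $X$ is smaller than every element of $Y$. The domain and the range of a function $f$ are denoted by $\dom(f)$ and $\ran(f)$. When we make a statement about $f(\beta)$ for a partial function $f$, it is understood to include $\beta\in\dom(f)$.

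The usual construction of an Aronszajn tree gives the following (see \cite[Chapter II, \S5]{kunen}).

\begin{fact}\label{fact: coherent}
There are injections $e_\beta\colon\beta\to\omega$ $(\beta<\omega_1)$ such that for every $\delta<\omega_1$ the set $\{e_\beta\rest\delta:\ \delta\leq\beta<\omega_1\}$ is countable.
\end{fact}
\noindent We fix such a sequence for the whole paper.

\subsubsection{Elementary submodels}
By a \emph{model} we mean a countable elementary submodel $M$ of $(H(\Theta),\in)$, where $\Theta>2^{\aleph_1}$ is a regular cardinal. For a model $M$, the set $\delta_M:=M\cap\omega_1$ is a countable limit ordinal that does not belong to $M$. Every finite subset of $M$ is an element of $M$, and every countable element of $M$ is a subset of $M$. In particular, if $\delta_M\in S\in M$, then $S$ is uncountable.

We need the following form of the $\Delta$-system argument. It is an indexed version of \cite[Fact 2.4]{bowlerjoo} and has the same proof.

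\begin{fact}\label{fact: petals}
Let $M$ be a model and let $\langle P_\gamma:\ \gamma\in Y\rangle\in M$ be a family of nonempty finite sets. If $P_\alpha\cap M=\emptyset$ for some $\alpha\in Y$, then there is an uncountable $Z\subseteq Y$ such that the sets $P_\gamma$ $(\gamma\in Z)$ are pairwise disjoint.
\end{fact}
\begin{proof}
By elementarity, $M$ contains a maximal $Z\subseteq Y$ for which the sets $P_\gamma$ $(\gamma\in Z)$ are pairwise disjoint. If $Z$ were countable, then all of these sets would be subsets of $M$, and we could enlarge $Z$ by $\alpha$.
\end{proof}

\subsubsection{Proper forcing}
Let $\mathbb P$ be a poset of size at most $\aleph_1$ and let $M$ be a model with $\mathbb P\in M$. A condition $q$ is \emph{$(M,\mathbb P)$-generic} if for every dense set $\mathcal D\subseteq\mathbb P$ in $M$, each extension of $q$ is compatible with an element of $\mathcal D\cap M$. The poset $\mathbb P$ is \emph{proper} if, for all models $M$ containing $\mathbb P$ and some fixed parameter, every $p\in\mathbb P\cap M$ has an $(M,\mathbb P)$-generic extension. Proper forcing preserves $\omega_1$, and the part of a proper poset below any condition is proper. The axiom $\PFA$ states that for every proper poset of size at most $\aleph_1$ and for any $\aleph_1$ dense subsets of it, there is a filter that meets all of these subsets.

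\begin{fact}[{Shelah; \cite[Chapter III, \S\S3--4]{shelah}}]\label{fact: iteration}
Assume GCH. Let $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\ \alpha<\omega_2\rangle$ be a countable support iteration with limit $\mathbb P_{\omega_2}$, in which every $\dot{\mathbb Q}_\alpha$ is forced to be proper and of size at most $\aleph_1$. Then $\mathbb P_{\omega_2}$ is proper and has the $\aleph_2$-chain condition. Furthermore, for $\alpha<\omega_2$, the poset $\mathbb P_\alpha$ is forcing equivalent to a poset of size at most $\aleph_1$.
\end{fact}

\subsection{Moore's colouring}
The following theorem of ZFC is the combinatorial core of Moore's construction of an L space.

\begin{fact}[{Moore; \cite[Theorem 4.3]{moore}}]\label{fact: osc}
There is a function that assigns a natural number $\osc(\alpha,\beta)$ to all $\alpha<\beta<\omega_1$ and has the following property. Let $k$, $l$ and $N$ be positive integers, and let $\mathcal A\subseteq[\omega_1]^k$ and $\mathcal B\subseteq[\omega_1]^l$ be uncountable families, each consisting of pairwise disjoint sets. Then there are $a\in\mathcal A$ and $b_0,\dots,b_{N-1}\in\mathcal B$ such that for all $m<N$ we have $a<b_m$ and
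\[ \osc(a(i),b_m(j))=\osc(a(i),b_0(j))+m\qquad (i<k,\ j<l), \]
where finite sets of ordinals are identified with their increasing enumerations.
\end{fact}

As Moore observed, Kronecker's approximation theorem turns this into a colouring that takes prescribed values on several pairs at once. We include the derivation of the exact form that we use. For a finite nonempty set $L$, an \emph{$L$-family} is an uncountable set of injections $L\to\omega_1$ with pairwise disjoint ranges.

\begin{lemma}\label{lem: colouring}
There is a $c\colon[\omega_1]^2\to\omega_1$ such that for every finite nonempty set $L$, any two $L$-families $\mathcal A$ and $\mathcal B$, and every $\nu<\omega_1$, there are $a\in\mathcal A$ and $b\in\mathcal B$ with $\ran(a)<\ran(b)$ and $c(\{a(l),b(l)\})=\nu$ for every $l\in L$.
\end{lemma}
\begin{proof}
Choose real numbers $z_\alpha$ $(\alpha<\omega_1)$ that, together with $1$, are linearly independent over $\mathbb Q$, and regard them as elements of $\mathbb T:=\mathbb R/\mathbb Z$. Let $J_n$ $(n<\omega)$ be pairwise disjoint nonempty open subsets of $\mathbb T$. For $\alpha<\beta$, there is at most one $\nu<\beta$ with $\osc(\alpha,\beta)z_\alpha\in J_{e_\beta(\nu)}$, because $e_\beta$ is injective. Let $c(\{\alpha,\beta\})$ be this $\nu$ if it exists, and $0$ otherwise.

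Let $L$, $\mathcal A$, $\mathcal B$ and $\nu$ be given. After shrinking $\mathcal B$, we may assume that for each $l\in L$ we have $b(l)>\nu$ for all $b\in\mathcal B$, and that $n_l:=e_{b(l)}(\nu)$ does not depend on $b$. Let $U:=\prod_{l\in L}J_{n_l}$, and for $a\in\mathcal A$ let $z_a:=\langle z_{a(l)}:\ l\in L\rangle$. By Kronecker's theorem, $\{mz_a:\ m<\omega\}$ is dense in $\mathbb T^L$, so the open sets $U-mz_a$ $(m<\omega)$ cover $\mathbb T^L$. By compactness, there is an $N$ such that those with $m<N$ already cover it. After shrinking $\mathcal A$, we may assume that the same $N$ works for all $a\in\mathcal A$.

Apply Fact \ref{fact: osc} to the ranges of the members of $\mathcal A$ and $\mathcal B$ to obtain $a\in\mathcal A$ and $b_0,\dots,b_{N-1}\in\mathcal B$. The points $w_m:=\langle\osc(a(l),b_m(l))z_{a(l)}:\ l\in L\rangle$ satisfy $w_m=w_0+mz_a$. Therefore $w_m\in U$ for some $m<N$, and then $a$ and $b_m$ are as required.
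\end{proof}

\section{The product of a graph and its complement}\label{sec: complementary}
The heart of the proof of Theorem \ref{thm: complementary} is the following result. The forcing uses Todorcevic's method of side conditions (see \cite{partition}). In order to keep its size $\aleph_1$, we record only countable ordinals in place of models, as in Baumgartner's forcing for adding a club with finite conditions \cite{baumgartner}.

\begin{theorem}\label{thm: forcing}
Let $G$ be a graph on $\omega_1$ without uncountable independent sets such that $G\times\overline G$ is countably chromatic. Then there is a proper poset of size at most $\aleph_1$ that adds an uncountable clique to $G$. If $\PFA$ holds, then $G$ has an uncountable clique.
\end{theorem}

\begin{proof}
We call a partial function $f$ from $\omega_1$ to $\omega_1$ \emph{faithful} if for all $\beta,\beta'\in\dom(f)$ with $f(\beta)\neq f(\beta')$ we have
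\[ \beta\beta'\in E(G)\iff f(\beta)f(\beta')\in E(G). \]
The identity is faithful, and so is the composition of two faithful functions.

\begin{lemma}\label{lem: monoid}
There is a countable set $\mathcal F$ of faithful functions, closed under composition, such that for all $\alpha\leq\beta<\omega_1$ there is an $f\in\mathcal F$ with $f(\beta)=\alpha$.
\end{lemma}
\begin{proof}
Let $k\colon\omega_1\times\omega_1\to\omega$ be a proper colouring of $G\times\overline G$. For $t\in\omega^3$, let
\[ f_t(\beta)=\alpha\quad\text{if and only if}\quad \alpha<\beta\ \text{ and }\ \langle k(\alpha,\beta),k(\beta,\alpha),e_\beta(\alpha)\rangle=t. \]
This defines a partial function because $e_\beta$ is injective. Suppose that $\alpha:=f_t(\beta)$ and $\alpha':=f_t(\beta')$ are distinct, so that $\beta\neq\beta'$ as well. If $\alpha\alpha'\in E(G)$ and $\beta\beta'\notin E(G)$, then $(\alpha,\beta)$ and $(\alpha',\beta')$ are adjacent in $G\times\overline G$ and have the same colour. If $\beta\beta'\in E(G)$ and $\alpha\alpha'\notin E(G)$, then the same holds for $(\beta,\alpha)$ and $(\beta',\alpha')$. Both are impossible, thus $f_t$ is faithful. Let $\mathcal F$ consist of the identity and all finite compositions of the functions $f_t$.
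\end{proof}

Fix such an $\mathcal F$. Call a model \emph{suitable} if it contains $G$ and $\mathcal F$ as elements. Note that a suitable model includes $\mathcal F$ as a subset. The next lemma is the only place where we use the assumption about independent sets.

\begin{lemma}\label{lem: reflection}
Let $M$ be a suitable model, let $\delta:=\delta_M$, and let $S\in M$ be a subset of $\omega_1$ with $\delta\in S$. Then there are $\eta\in S\cap\delta$ and $g\in\mathcal F$ such that $g(\eta)$ and $g(\delta)$ are adjacent in $G$ and both are smaller than $\eta$.
\end{lemma}
\begin{proof}
For $g\in\mathcal F$, let $A_g$ be the set of those $\alpha<\omega_1$ for which $S\cap g^{-1}(\alpha)$ is uncountable, and let $I_g$ be the set of isolated vertices of the induced subgraph $G[A_g]$. Each $I_g$ is independent and hence countable. Therefore $\bigcup_{g\in\mathcal F}I_g$ is a countable set, and it belongs to $M$. By elementarity, there is an $\alpha<\delta$ outside of it.

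Pick $g\in\mathcal F$ with $g(\delta)=\alpha$. The set $S\cap g^{-1}(\alpha)$ belongs to $M$ and contains $\delta$, so it is uncountable. Thus $\alpha\in A_g\setminus I_g$, which means that $\alpha$ has a neighbour $\alpha'\in A_g$. By elementarity, we can take $\alpha'$ in $M$. Since $S\cap g^{-1}(\alpha')$ is an uncountable set in $M$, it has an element $\eta\in M$ that is larger than $\alpha$ and $\alpha'$.
\end{proof}

Let $\varepsilon<\omega_1$ and $\beta,\beta'\in\omega_1\setminus\varepsilon$. We say that $f\in\mathcal F$
\begin{itemize}
\item \emph{merges $\beta$ and $\beta'$ at $\varepsilon$} if $f(\beta)=f(\beta')=\varepsilon$;
\item \emph{splits $\beta$ and $\beta'$ below $\varepsilon$} if $f(\beta)$ and $f(\beta')$ are distinct and smaller than $\varepsilon$.
\end{itemize}
The pair $\beta,\beta'$ is \emph{$\varepsilon$-good} if some $f\in\mathcal F$ does one of these two things. By Lemma \ref{lem: monoid}, this is always the case when $\beta=\beta'$. Let $\mathbb P$ be the set of all pairs $p=(X_p,D_p)$ of finite subsets of $\omega_1$ such that
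\begin{enumerate}[label=(P\arabic*)]
\item\label{item: clique} $X_p$ is a clique of $G$;
\item\label{item: good} for all $\varepsilon\in D_p$ and $\beta,\beta'\in X_p\setminus\varepsilon$, the pair $\beta,\beta'$ is $\varepsilon$-good.
\end{enumerate}
A condition $q$ extends $p$ if $X_q\supseteq X_p$ and $D_q\supseteq D_p$. Then $|\mathbb P|=\aleph_1$, and $\mathbb P$ belongs to every suitable model.

\begin{lemma}\label{lem: generic}
If $M$ is a suitable model, then every $q\in\mathbb P$ with $\delta_M\in D_q$ is $(M,\mathbb P)$-generic.
\end{lemma}
\begin{proof}
Let $\delta:=\delta_M$ and let $\mathcal D\in M$ be dense in $\mathbb P$. The assumption $\delta\in D_q$ passes to the extensions of $q$. Hence it is enough to assume that $q\in\mathcal D$ and to find an $r\in\mathcal D\cap M$ compatible with $q$.

Let $X^-:=X_q\cap\delta$ and $D^-:=D_q\cap\delta$, and let $\beta_0,\dots,\beta_{n-1}$ enumerate the possibly empty set $X_q\setminus\delta$. For $\varepsilon\in D^-\cup\{\delta\}$ and $i,j<n$ (including $i=j$), fix an $f_{\varepsilon,i,j}\in\mathcal F$ witnessing that the pair $\beta_i,\beta_j$ is $\varepsilon$-good. Let $\mathcal F_0$ be the finite set of these functions, and put
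\begin{align*}
\Phi&:=\{\langle f,i,\xi\rangle\in\mathcal F_0\times n\times\delta:\ f(\beta_i)=\xi\},\\
\Psi&:=\{\langle f,i\rangle\in\mathcal F_0\times n:\ f(\beta_i)=\delta\}.
\end{align*}
Pick $\sigma<\delta$ larger than every element of $X^-\cup D^-$ and than every $\xi$ that occurs as a last coordinate in $\Phi$. Let $S$ be the set of those $\eta\in\omega_1\setminus\sigma$ for which there are $r\in\mathcal D$ and $\gamma_0,\dots,\gamma_{n-1}\in\omega_1\setminus\eta$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{item: shape} $X_r=X^-\cup\{\gamma_0,\dots,\gamma_{n-1}\}$ and $D_r\cap\eta=D^-$;
\item\label{item: low} $f(\gamma_i)=\xi$ for every $\langle f,i,\xi\rangle\in\Phi$;
\item\label{item: high} $f(\gamma_i)=\eta$ for every $\langle f,i\rangle\in\Psi$.
\end{enumerate}
The sets $X^-$, $D^-$, $\Phi$ and $\Psi$ are finite subsets of $M$, thus $S\in M$. Moreover, $q$ and $\beta_0,\dots,\beta_{n-1}$ show that $\delta\in S$. Let $\eta$ and $g$ be as in Lemma \ref{lem: reflection}, and choose witnesses $r,\gamma_0,\dots,\gamma_{n-1}$ for $\eta\in S$ inside $M$. Then $X_r\cup D_r\subseteq\delta$.

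\begin{claim}\label{claim: cross}
For all $i,j<n$, the vertices $\gamma_i$ and $\beta_j$ are adjacent in $G$, and some element of $\mathcal F$ splits them below $\eta$.
\end{claim}
\begin{proof}
Let $f:=f_{\delta,i,j}$. Suppose first that $f$ splits $\beta_i$ and $\beta_j$ below $\delta$. Then $i\neq j$, so $\beta_i\beta_j\in E(G)$. Since $f$ is faithful, $f(\beta_i)$ and $f(\beta_j)$ are adjacent. They are smaller than $\sigma\leq\eta$, and $f(\gamma_i)=f(\beta_i)$ by \ref{item: low}. Suppose now that $f$ merges $\beta_i$ and $\beta_j$ at $\delta$. Then $f(\gamma_i)=\eta$ by \ref{item: high}, so $g\circ f$ maps $\gamma_i$ to $g(\eta)$ and $\beta_j$ to $g(\delta)$.

In both cases, an element of $\mathcal F$ maps $\gamma_i$ and $\beta_j$ to two adjacent vertices below $\eta$. Its faithfulness gives $\gamma_i\beta_j\in E(G)$.
\end{proof}

We show that $(X_q\cup X_r,D_q\cup D_r)$ is a condition. Any two elements of $X_q\cup X_r$ are both in $X_q$, or both in $X_r$, or they form a pair $\gamma_i,\beta_j$. Hence \ref{item: clique} follows from Claim \ref{claim: cross}. To verify \ref{item: good}, let $\varepsilon\in D_q\cup D_r$. By \ref{item: shape}, one of the following cases applies.

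\emph{Case 1: $\varepsilon\in D^-$.} Since $\varepsilon\in D_q\cap D_r$, only the pairs $\gamma_i,\beta_j$ need to be checked. For $f:=f_{\varepsilon,i,j}$ we have $f(\beta_i)\leq\varepsilon<\delta$, thus $f(\gamma_i)=f(\beta_i)$ by \ref{item: low}. Therefore $f$ witnesses that $\gamma_i,\beta_j$ is $\varepsilon$-good too.

\emph{Case 2: $\varepsilon\in D_r$ and $\eta\leq\varepsilon<\delta$.} Here $X^-\subseteq\sigma\subseteq\varepsilon$, so the elements of $X^-$ play no role. Pairs inside $X_r\setminus\varepsilon$ are $\varepsilon$-good because $r$ is a condition, and the pairs $\gamma_i,\beta_j$ are $\varepsilon$-good by Claim \ref{claim: cross}. It remains to consider a pair $\beta_i,\beta_j$. Let $f:=f_{\delta,i,j}$. If $f$ splits this pair below $\delta$, then it splits it below $\sigma$ and hence below $\varepsilon$. Otherwise $f$ merges the pair at $\delta$. In that case, take $h\in\mathcal F$ with $h(\delta)=\varepsilon$; then $h\circ f$ merges the pair at $\varepsilon$.

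\emph{Case 3: $\varepsilon\in D_q$ and $\delta\leq\varepsilon$.} Then $(X_q\cup X_r)\setminus\varepsilon\subseteq X_q$, and we are done because $q$ is a condition.
\end{proof}

If $M$ is a suitable model and $p\in\mathbb P\cap M$, then $X_p\subseteq\delta_M$. Hence $(X_p,D_p\cup\{\delta_M\})$ is a condition extending $p$, and it is $(M,\mathbb P)$-generic by Lemma \ref{lem: generic}. Thus $\mathbb P$ is proper.

Let $\dot K$ be the canonical name for the union of the sets $X_p$ with $p$ in the generic filter. It is forced to be a clique. Fix a suitable model $M$ and let $q_0:=(\{\delta_M\},\{\delta_M\})\in\mathbb P$. Consider the set $\mathcal D\in M$ of those conditions that either force $\dot K$ to be unbounded in $\omega_1$, or force $\dot K\subseteq\xi$ for some $\xi<\omega_1$. This set is dense, so by Lemma \ref{lem: generic} every extension of $q_0$ is compatible with some $p\in\mathcal D\cap M$. Such a $p$ cannot be of the second kind, since then the least suitable $\xi$ would be in $M$, whereas $q_0$ forces $\delta_M\in\dot K$. It follows that $q_0$ forces $\dot K$ to be unbounded, and the part of $\mathbb P$ below $q_0$ is the desired poset.

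In particular, the sets $\{p\in\mathbb P:\ X_p\setminus\xi\neq\emptyset\}$ for $\xi<\omega_1$ are dense below $q_0$. If $\PFA$ holds, then there is a filter meeting all of them, and the union of the first coordinates of its elements is an uncountable clique.
\end{proof}

\complementary

\begin{proof}
Consider the following statement:
\begin{enumerate}[label=(H)]
\item\label{item: H} Every graph $G$ on $\omega_1$ for which $G\times\overline G$ is countably chromatic has an uncountable homogeneous set.
\end{enumerate}
It implies that no graph satisfies \eqref{eq: star}. Indeed, such a graph $G$ would be uncountable. Applying \ref{item: H} to an induced subgraph of size $\aleph_1$, we would get an uncountable clique in one of $G$ and $\overline G$. By Observation \ref{obs: clique}, the other one would be countably chromatic.

By Theorem \ref{thm: forcing}, $\PFA$ implies \ref{item: H}. It remains to force \ref{item: H} over a model of GCH, for which we use an iteration as in Fact \ref{fact: iteration}. For any such iteration, the chain condition ensures that each subset of $\omega_1$ in the final extension has a $\mathbb P_\alpha$-name for some $\alpha<\omega_2$. For a given $\alpha$ there are, up to equivalence, at most $2^{\aleph_1}=\aleph_2$ such names. Standard bookkeeping therefore lets us arrange the following. Whenever the final extension contains a graph $G$ on $\omega_1$ and a proper colouring $k\colon\omega_1\times\omega_1\to\omega$ of $G\times\overline G$, the pair $(G,k)$ is considered at some stage at which it is already present. If at that stage $G$ has no uncountable independent set, then we force with the poset provided by Theorem \ref{thm: forcing}. In all other situations we use the trivial forcing. Either way, $G$ has an uncountable homogeneous set after that stage. Since $\omega_1$ is preserved, this set is still uncountable in the final extension, which therefore satisfies \ref{item: H}.
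\end{proof}

\section{Edge-disjoint counterexamples in ZFC}\label{sec: zfc}
Fix pairwise distinct functions $r_\alpha\colon\omega\to2$ $(\alpha<\omega_1)$, and for $\alpha\neq\beta$ let
\[ \Delta(\alpha,\beta):=\min\{n<\omega:\ r_\alpha(n)\neq r_\beta(n)\}. \]
A \emph{shadow} of the pair $\{\alpha,\beta\}$ is a pair $\{\xi,\eta\}$ of distinct ordinals such that $\xi<\alpha$, $\eta<\beta$ and
\[ e_\alpha(\xi)=e_\beta(\eta)<\Delta(\alpha,\beta). \]
Each pair has only finitely many shadows. Using the first difference of two reals to select finitely many ordinals below $\alpha$ and $\beta$ is a device familiar from Todorcevic's work on strong colourings (see \cite{walks}).

\zfc

\begin{proof}
Let $c$ be the colouring from Lemma \ref{lem: colouring}. We let $\{\alpha,\beta\}$ be an edge of $G_\nu$ if $c$ takes the value $\nu$ on $\{\alpha,\beta\}$ and on every shadow of $\{\alpha,\beta\}$. These graphs are clearly pairwise edge-disjoint.

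\begin{lemma}\label{lem: product}
If $\mu\neq\nu$, then $G_\mu\times G_\nu$ is countably chromatic.
\end{lemma}
\begin{proof}
The following function on $\omega_1\times\omega_1$ has countable range:
\[ k(\xi,\alpha):=
\begin{cases}
\langle 0,\ r_\alpha\rest(e_\alpha(\xi)+1)\rangle&\text{if }\xi<\alpha,\\
\langle 1,\ r_\xi\rest(e_\xi(\alpha)+1)\rangle&\text{if }\alpha<\xi,\\
\langle 2,\ \emptyset\rangle&\text{if }\xi=\alpha.
\end{cases} \]
Suppose for a contradiction that $\xi\eta\in E(G_\mu)$, $\alpha\beta\in E(G_\nu)$ and $k(\xi,\alpha)=k(\eta,\beta)$. The common colour is not $\langle 2,\emptyset\rangle$, because $G_\mu$ and $G_\nu$ are edge-disjoint. By symmetry, we may assume that it is of the form $\langle 0,s\rangle$, where $s$ has length $n+1$. Then $e_\alpha(\xi)=e_\beta(\eta)=n$. Since both $r_\alpha$ and $r_\beta$ extend $s$, we also have $n<\Delta(\alpha,\beta)$. Thus $\{\xi,\eta\}$ is a shadow of the edge $\alpha\beta$ of $G_\nu$, which yields $c(\{\xi,\eta\})=\nu$. But $\xi\eta\in E(G_\mu)$ requires $c(\{\xi,\eta\})=\mu$.
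\end{proof}

\begin{lemma}\label{lem: edge}
For every $\nu<\omega_1$, every uncountable $X\subseteq\omega_1$ spans an edge of $G_\nu$.
\end{lemma}
\begin{proof}
Let $M$ be a model that contains $X$ and the sequences $\langle e_\gamma:\ \gamma<\omega_1\rangle$ and $\langle r_\gamma:\ \gamma<\omega_1\rangle$, and let $\delta:=\delta_M$. By Fact \ref{fact: coherent}, there are distinct $\alpha_0,\alpha_1\in X\setminus\delta$ with $e_{\alpha_0}\rest\delta=e_{\alpha_1}\rest\delta$. Let $n:=\Delta(\alpha_0,\alpha_1)$, and let $t$ be the restriction of $e_{\alpha_0}$ to the finite set $\{\xi<\delta:\ e_{\alpha_0}(\xi)<n\}$. Then $t\in M$, and replacing $\alpha_0$ by $\alpha_1$ in this definition gives the same $t$. For $i<2$, let
\[ Y_i:=\{\gamma\in X:\ t\subseteq e_\gamma\ \text{ and }\ r_\gamma\rest(n+1)=r_{\alpha_i}\rest(n+1)\}. \]
We have $\alpha_i\in Y_i$. Furthermore, $Y_i\in M$, because the finite sequence $r_{\alpha_i}\rest(n+1)$ belongs to $M$.

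For $\gamma<\omega_1$, define an injection $a_\gamma$ by
\begin{align*}
\dom(a_\gamma)&:=\{n\}\cup\{l<n:\ l\in\ran(e_\gamma)\setminus\ran(t)\},\\
a_\gamma(l)&:=\begin{cases}\gamma&\text{if }l=n,\\ e_\gamma^{-1}(l)&\text{if }l<n.\end{cases}
\end{align*}
The sequence $\langle a_\gamma:\ \gamma<\omega_1\rangle$ belongs to $M$. The range of $a_{\alpha_i}$ is disjoint from $M$. Indeed, $\alpha_i\geq\delta$, and if $\xi<\delta$ and $e_{\alpha_i}(\xi)<n$, then $e_{\alpha_i}(\xi)\in\ran(t)$. By Fact \ref{fact: petals}, there is an uncountable $Z_i\subseteq Y_i$ such that the functions $a_\gamma$ $(\gamma\in Z_i)$ have pairwise disjoint ranges. After shrinking $Z_i$, we may assume that they all have the same domain $L_i$.

Let $L:=L_0\cap L_1$ and note that $n\in L$. The sets $\{a_\gamma\rest L:\ \gamma\in Z_i\}$ for $i<2$ are $L$-families. Hence Lemma \ref{lem: colouring} provides $\gamma_0\in Z_0$ and $\gamma_1\in Z_1$ such that
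\begin{equation}\label{eq: mono}
c(\{a_{\gamma_0}(l),a_{\gamma_1}(l)\})=\nu\quad\text{for every }l\in L.
\end{equation}
Taking $l=n$, we get $c(\{\gamma_0,\gamma_1\})=\nu$. By the definition of $Y_0$ and $Y_1$, we have $\Delta(\gamma_0,\gamma_1)=n$. Let $\{\xi,\eta\}$ be a shadow of $\{\gamma_0,\gamma_1\}$, say $e_{\gamma_0}(\xi)=e_{\gamma_1}(\eta)=l<n$. If $l$ were in $\ran(t)$, then we would have $\xi=t^{-1}(l)=\eta$, because $e_{\gamma_0}$ and $e_{\gamma_1}$ are injections extending $t$. Therefore $l\in L$, $\xi=a_{\gamma_0}(l)$ and $\eta=a_{\gamma_1}(l)$. Now \eqref{eq: mono} gives $c(\{\xi,\eta\})=\nu$. We conclude that $\gamma_0\gamma_1\in E(G_\nu)$.
\end{proof}

Lemma \ref{lem: product} is (ii). Since every colouring of $\omega_1$ with countably many colours has an uncountable colour class, Lemma \ref{lem: edge} gives (i).
\end{proof}

\section{Open questions}\label{sec: open}
Soukup's construction of a graph with property \eqref{eq: star} from $\diamondsuit$ raises the question of how much of this principle is needed. Our forcing has finite conditions and gives no information about models of the Continuum Hypothesis.

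\begin{question}
Does the Continuum Hypothesis imply that some graph satisfies \eqref{eq: star}?
\end{question}

Hajnal's theorem \cite{hajnal} provides, for every infinite cardinal $\kappa$, two $\kappa^+$-chromatic graphs whose product is $\kappa$-chromatic. By Theorem \ref{thm: zfc}, for $\kappa=\aleph_0$ they can be chosen to have only $\kappa^+$ vertices. The proof depends on each pair having finitely many shadows, and this is lost in the direct generalization to larger cardinals.

\begin{question}
Does ZFC prove that for every infinite cardinal $\kappa$ there are two graphs of size and chromatic number $\kappa^+$ whose product has chromatic number at most $\kappa$?
\end{question}

\begin{thebibliography}{99}

\bibitem{abrahamshelah}
U.~Abraham and S.~Shelah, \emph{Isomorphism types of Aronszajn trees}, Israel J. Math. \textbf{50} (1985), 75--113.

\bibitem{baumgartner}
J.~E. Baumgartner, \emph{Applications of the Proper Forcing Axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

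\bibitem{bowlerjoo}
N.~Bowler and A.~Jo\'o, \emph{Circuit-partition of infinite matroids}, arXiv preprint, 2024.

\bibitem{hajnal}
A.~Hajnal, \emph{The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable}, Combinatorica \textbf{5} (1985), 137--139.

\bibitem{hedetniemi}
S.~T. Hedetniemi, \emph{Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.

\bibitem{kunen}
K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{moore}
J.~T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. \textbf{19} (2006), 717--736.

\bibitem{rinot}
A.~Rinot, \emph{Hedetniemi's conjecture for uncountable graphs}, J. Eur. Math. Soc. \textbf{19} (2017), 285--298.

\bibitem{shelah}
S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{shitov}
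Y.~Shitov, \emph{Counterexamples to Hedetniemi's conjecture}, Ann. of Math. \textbf{190} (2019), 663--667.

\bibitem{soukup1988}
L.~Soukup, \emph{On chromatic number of product of graphs}, Comment. Math. Univ. Carolin. \textbf{29} (1988), 1--12.

\bibitem{soukup2026}
L.~Soukup, \emph{Hedetniemi's conjecture for uncountable complementary graphs}, arXiv:2610.08027, 2026.

\bibitem{partition}
S.~Todorcevic, \emph{Partition Problems in Topology}, Contemporary Mathematics 84, American Mathematical Society, 1989.

\bibitem{walks}
S.~Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}
\end{document}
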